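\documentclass[10pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pk}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\B}{\mathcal{B}}
\newcommand{\td}{\,\mathrm{d}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\QED}{\hfill$\Box$\medskip}
\newcommand{\step}[1]{\smallskip\noindent\underline{\it #1}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{remark}[theo]{Remark}

\begin{document}

\title{Sojourn times of Gaussian processes via the Laplace transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of D\c{e}bicki, Liu and Michna on the
exact asymptotics of
\[
\pk{\int_{E(u)}\mathbb{I}(Z_u(t)>n(u))\td t>x},\quad x\ge0,
\]
as $u\to\infty$, where $Z_u$ is a family of continuous Gaussian processes whose
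variance peaks at one point. The Gaussian isoperimetric inequality reduces the
problem to the Laplace transform of a quantile of the path, which is then found
by a change of measure. The proof covers all three regimes and every $x\ge0$,
uses no double sums, and shows along the way that the Berman constants exist
and are positive and finite.
\end{abstract}

\maketitle

\section{Introduction}

Let $Z_u(t)$, $t\in E(u)$, be centered Gaussian processes with continuous paths
on compact intervals $E(u)$, and let $n(u)\to\infty$. We are interested in the
tail, as $u\to\infty$, of the sojourn time
\[
L_u=\int_{E(u)}\mathbb{I}(Z_u(t)>n(u))\td t .
\]
The study of such functionals goes back to Berman \cite{Ber82,Ber92}. The event
$\{L_u>0\}$ says that the supremum of $Z_u$ exceeds $n(u)$, so the problem
includes the setting of the Pickands and Piterbarg theorems \cite{Pit96}.
D\c{e}bicki, Liu and Michna \cite[Theorem 2.1]{DLM} found the asymptotics of
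$\pk{L_u>x}$ for all $x\ge 0$ under general regular variation assumptions, and
applied it to Gaussian processes with trend.

Their proof uses the uniform double-sum method. It needs a uniform local
approximation taken from \cite{DHPM}, an argument excluding atoms of the
limiting sojourn time, a bound from \cite{DHL} for exceedances on two intervals,
and the existence and positivity of generalized Pickands constants
\cite{Pit96,Die}. The later extensions to random fields \cite{DHLM} and to
vector-valued processes \cite{INS} also rest on double sums.

The proof given here needs none of these ingredients. It starts from the
classical duality between occupation times and quantiles (see, e.g.,
\cite{Aka}), which writes $\{L_u>x\}$ as $\{\xi_u>n(u)\}$ with $\xi_u$ a
Lipschitz functional of the path. There are then two steps. First, Gaussian
isoperimetry gives
\begin{equation}\label{idea}
\pk{\xi_u>n(u)}\sim\Psi(n(u))\,\E e^{n(u)\xi_u-n^2(u)/2},
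\end{equation}
where $\Psi$ is the standard normal tail. Second, the expectation in
\eqref{idea} is, with no approximation, of the form that defines Berman
constants, and its asymptotics follows by dominated convergence after a change
of measure. The same computation proves that the limiting constant exists.

Both steps have precedents. The principle that the tail of a Gaussian supremum
can be read from its Laplace transform is due to Lifshits \cite{Lif}.
Lemma \ref{Taub} below is a version of it for families of processes and for
Lipschitz functionals that need not be convex. The change of measure is well
known; see \cite{KSH,DY,Has}. Multiplying and dividing by an integral of the
exponentiated process is the device of Dieker and Yakir \cite{DY}, who build on
work of Siegmund and coauthors, and representations of this type for Berman
constants are given in \cite{DHM}. We integrate a moving supremum in place of
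the process itself. This bounds the resulting ratio by $1$, so $x=0$ needs no
separate treatment. The change of measure also appears in the recent preprint
\cite{New}. Only an excerpt of it was available to us, and we make no claim of
priority with respect to it.

The theorem is stated in Section \ref{s.main}. Section \ref{s.lem} contains the
two steps just described, and Section \ref{s.proof} combines them. Routine
regular variation estimates are checked in the Appendix.

\section{Main result}\label{s.main}

Let $E(u)=[a_1(u),a_2(u)]$ with $a_1(u)<a_2(u)$, and let $\sigma_u$ and $r_u$ be
the standard deviation and correlation functions of $Z_u$. Let $n,g,\Delta$ be
positive functions with
\[
n(u)\to\infty,\qquad g(u)\to0,\qquad \Delta(u)\to\varphi\in[0,\infty].
\]
Let $w$ be positive on $(0,\infty)$ and regularly varying at $0$ with index
$\beta>0$, and put $w(0)=0$. Let $\eta(t)$, $t\in\R$, be a centered continuous
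Gaussian process with stationary increments whose variance $\sigma_\eta^2$ is
positive on $(0,\infty)$ and regularly varying at $0$ and at $\infty$, with
indices $2\alpha_0\in(0,2]$ and $2\alpha_\infty\in(0,2)$. The assumptions of
\cite{DLM} are
\begin{gather}
\lim_{u\to\infty}\ \sup_{t\in E(u),\,t\ne0}
\left|\frac{1-\sigma_u(t)}{w(g(u)|t|)}-1\right|=0,\label{var}\\
\lim_{u\to\infty}\ \sup_{s,t\in E(u),\,s\ne t}
\left|\frac{n^2(u)(1-r_u(s,t))}
{\sigma_\eta^2(\Delta(u)|t-s|)/\sigma_\eta^2(\Delta(u))}-1\right|=0,\label{cor}\\
\lim_{u\to\infty}n^2(u)w(g(u))=\gamma\in[0,\infty],\qquad
\lim_{u\to\infty}g(u)|a_i(u)|=0,\quad i=1,2.\label{gam}
\end{gather}
With $\overleftarrow w$ an asymptotic inverse of $w$, and $B_\alpha$ a
fractional Brownian motion with variance $|t|^\alpha$, set
\[
\theta(u)=\frac{\overleftarrow w(n^{-2}(u))}{g(u)},\qquad
\eta_\varphi(t)=\begin{cases}
B_{2\alpha_0}(t),&\varphi=0,\\
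\eta(\varphi t)/\sigma_\eta(\varphi),&\varphi\in(0,\infty),\\
B_{2\alpha_\infty}(t),&\varphi=\infty.
\end{cases}
\]
For a centered continuous Gaussian process $\zeta$, a continuous function $h$
and a compact interval $J$, the Berman constant is
\[
\B^h_\zeta(x,J)=\int_\R\pk{\int_J
\mathbb{I}\bigl(\sqrt2\zeta(t)-\Var\zeta(t)-h(t)+z>0\bigr)\td t>x}e^{-z}\td z .
\]
For an unbounded interval $J$ it is the increasing limit of
$\B^h_\zeta(x,J\cap[-S,S])$ as $S\to\infty$. Further,
\[
\B_\zeta(x)=\lim_{S\to\infty}S^{-1}\B^0_\zeta(x,[0,S]).
\]

\begin{theo}\label{TH}
Assume \eqref{var}--\eqref{gam} and let $x\ge0$.

\noindent i) Let $\gamma=0$ and $n^2(u)w(g(u)|a_i(u)|)\to x_i\in[0,\infty]$,
$i=1,2$. Put $y_i=0$ if $x_i=0$. If $x_i>0$, put $y_i=x_i$ or $y_i=-x_i$
according as $a_i(u)\to\infty$ or $a_i(u)\to-\infty$. If $y_1<y_2$, then
\[
\pk{L_u>x}\sim\B_{\eta_\varphi}(x)\,\frac1\beta
\int_{y_1}^{y_2}|t|^{1/\beta-1}e^{-|t|}\td t\;\theta(u)\Psi(n(u)).
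\]
ii) If $\gamma\in(0,\infty)$ and $a_i(u)\to a_i\in[-\infty,\infty]$, $i=1,2$,
with $a_2-a_1>x$, then
\[
\pk{L_u>x}\sim\B_{\eta_\varphi}^{\gamma|t|^\beta}(x,[a_1,a_2])\,\Psi(n(u)).
\]
iii) If $\gamma=\infty$ and $a_i(u)/\theta(u)\to b_i\in[-\infty,\infty]$,
$i=1,2$, with $b_2-b_1>x$, then
\[
\pk{L_u>\theta(u)x}\sim\B_0^{|t|^\beta}(x,[b_1,b_2])\,\Psi(n(u)).
\]
In each case the Berman constant exists and lies in $(0,\infty)$.
\end{theo}

\begin{remark}
This is \cite[Theorem 2.1]{DLM} with two hypotheses removed, namely
$n(u)w(g(u)|a_i(u)|)\to0$ in i) and $a_1\le0\le a_2$ in ii). As there, the
definition of $y_i$ presupposes that $\lim a_i(u)$ exists when $x_i>0$.
\end{remark}

\section{Technical Lemmas}\label{s.lem}

We write $|A|$ for Lebesgue measure, $\Phi=1-\Psi$, and $\Rightarrow$ for
convergence in distribution. The letter $C$ denotes positive constants that do
not depend on $u$. We often omit the argument $u$.

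For a continuous function $f$ on an interval $A$, define the quantile
\[
Q_x(f,A)=\inf\bigl\{y\in\R:\ |\{t\in A:f(t)>y\}|\le x\bigr\}.
\]
Since $y\mapsto|\{f>y\}|$ is right-continuous,
\begin{equation}\label{dual}
|\{t\in A:f(t)>y\}|>x\iff Q_x(f,A)>y .
\end{equation}
In particular, for compact $J$,
\begin{equation}\label{Bexp}
\B_\zeta^h(x,J)=\E e^{Q_x(\sqrt2\zeta-\Var\zeta-h,\,J)}.
\end{equation}
The quantile is monotone in $f$, and $Q_x(af+b,A)=aQ_x(f,A)+b$ for $a>0$,
$b\in\R$. Hence, if $A$ is compact and $|A|>x$, it is finite and $1$-Lipschitz
in $f$ for the supremum norm. It is also continuous in $x\in[0,|A|)$, because
$y\mapsto|\{f>y\}|$ is strictly decreasing on $[\min f,\max f]$ by the
intermediate value theorem. So it is jointly continuous in $(x,f)$. Finally,
for $A'\subset A$ the definition gives, with $\sup\emptyset=0$,
\begin{equation}\label{trunc}
e^{Q_x(f,A')}\le e^{Q_x(f,A)}\le e^{Q_x(f,A')}+\sup_{A\setminus A'}e^f .
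\end{equation}

We use two classical facts about a centered continuous Gaussian process $X$ on
a compact interval $A$.

\smallskip\noindent{\bf G1}: If $\Var X(t)\le1$ on $A$ and $F:C(A)\to\R$ is
$1$-Lipschitz, then
\[
y\mapsto\Phi^{-1}\bigl(\pk{F(X)\le y}\bigr)-y\quad\text{is non-decreasing.}
\]
This is the isoperimetric inequality
$\pk{X\in B+\epsilon U}\ge\Phi(\Phi^{-1}(\pk{X\in B})+\epsilon)$ of
\cite{Bor,ST}, applied to $B=\{F\le y\}$. Here $\epsilon>0$ and $U$ is the unit
ball of the Cameron--Martin space, whose elements are bounded by $1$.

\smallskip\noindent{\bf G2}: Suppose that $X$ vanishes at some fixed point and
$\Var(X(s)-X(t))\le C|s-t|^\kappa$ on $A$, with $\kappa>0$. Then
$\E e^{p\sup_A|X|}$ is bounded by a constant depending only on $p,C,\kappa$ and
an upper bound for $|A|$. For fixed $A,C,\kappa$, the laws of such processes are
tight in $C(A)$. The first claim follows from Dudley's bound and the Borell--TIS
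inequality \cite[Theorems 1.3.3 and 2.1.1]{AT}, the second from Kolmogorov's
criterion.

\smallskip
The first lemma turns Laplace transforms into tail probabilities.

\begin{lem}\label{Taub}
Let $\xi_u=F_u(X_u)$ with $X_u,F_u$ as in {\bf G1}, and put
$\mathcal L_u(\lambda)=\E e^{\lambda\xi_u-\lambda^2/2}$. Let $n=n(u)\to\infty$
and let $K=K(u)>0$ satisfy $\ln K=o(\sqrt n)$. If $\mathcal L_u(\lambda)\sim K$
for $\lambda=n$ and for $\lambda=n\pm\sqrt n$, then
\[
\pk{\xi_u>n}\sim K\Psi(n).
\]
\end{lem}

\noindent{\bf Proof of Lemma \ref{Taub}.}
Fix $c>0$ and put $\delta=n^{-1}\ln(cK)$. Since $\sqrt n\,\delta\to0$,
\[
\Psi(n-\delta)\sim cK\Psi(n),\qquad
e^{\lambda\delta}\sim cK\quad\text{for }\lambda=n\pm\sqrt n .
\]
We compare $\xi_u$ with $\mathcal N+\delta$, where $\mathcal N$ is standard
normal.

Suppose that $\pk{\xi_u>n}\ge\Psi(n-\delta)$ along a sequence $u\to\infty$. By
{\bf G1}, $\pk{\xi_u>y}\ge\Psi(y-\delta)$ for all $y\le n$, that is,
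$\min(\xi_u,n)$ stochastically dominates $\min(\mathcal N+\delta,n)$. For
$\lambda=n-\sqrt n$ this gives
\[
K\sim\mathcal L_u(\lambda)\ge
\E\bigl[e^{\lambda(\mathcal N+\delta)-\lambda^2/2};\,\mathcal N+\delta\le n\bigr]
=e^{\lambda\delta}\Phi(\sqrt n-\delta)\sim cK,
\]
so $c\le1$.

Suppose instead that $\pk{\xi_u>n}\le\Psi(n-\delta)$ along a sequence. By
{\bf G1}, $\pk{\xi_u>y}\le\Psi(y-\delta)$ for all $y\ge n$, so
$\E[e^{\lambda\xi_u};\xi_u>n]\le\E e^{\lambda(\mathcal N+\delta)}$ for
$\lambda>0$. Take $\lambda=n+\sqrt n$. On $\{\xi_u\le n\}$ we have
$\lambda\xi_u-\lambda^2/2\le n\xi_u-n^2/2-n/2$. Therefore
\[
K\sim\mathcal L_u(\lambda)\le e^{\lambda\delta}+e^{-n/2}\mathcal L_u(n)\sim cK,
\]
so $c\ge1$.

Thus, for large $u$, $\pk{\xi_u>n}$ is below $\Psi(n-\delta)$ if $c>1$ and above
it if $c<1$. Let $c\to1$. \QED

For a centered continuous Gaussian process $G$ on a compact interval $E$, write
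\begin{gather*}
V(s,t)=\tfrac12\Var(G(s)-G(t)),\\
W(s)=G(s)-\tfrac12\Var G(s),\qquad W^t(s)=G(s)-G(t)-V(s,t).
\end{gather*}

\begin{lem}\label{Tilt}
i) If $F:C(E)\to[0,\infty]$ is measurable and $F(f+c)=e^cF(f)$ for all
constants $c$, then $\E F(W)=\E F(W^t)$ for every $t\in E$.

\noindent ii) Suppose that $V(s,t)\le C_0|s-t|^\kappa$ for $|s-t|\le1$. There is
$C=C(C_0,\kappa)$ such that, for all $t\in E$ and all compact intervals
$I\subset E$ with $|I|\le1$,
\[
\E\sup_Ie^W\le C,\qquad
\E\sup_Ie^{W^t/4}\le C\exp\Bigl(-\frac18\min_{s\in I}V(s,t)\Bigr).
\]
\end{lem}

\noindent{\bf Proof of Lemma \ref{Tilt}.}
i) We have $F(W)=e^{W(t)}F(W-W(t))$. Under the probability measure
$e^{W(t)}\td\mathbb P$, the process $G$ is Gaussian with unchanged covariance and
mean $\Cov(G(\cdot),G(t))$. So $W-W(t)$ has mean $-V(\cdot,t)$, and hence the
law that $W^t$ has under $\mathbb P$.

ii) Let $s_0$ minimize $V(\cdot,t)$ on $I$, and put $M=\sup_I(G-G(s_0))$. By i)
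and {\bf G2}, $\E\sup_Ie^W=\E\sup_Ie^{W^{s_0}}\le\E e^M\le C$. Next,
$\sup_IW^t\le M+G(s_0)-G(t)-V(s_0,t)$, so by the Cauchy--Schwarz inequality
\[
\E\sup_Ie^{W^t/4}\le\bigl(\E e^{M/2}\bigr)^{1/2}e^{V(s_0,t)/8}e^{-V(s_0,t)/4}.
\]
Apply {\bf G2} again. \QED

Now consider centered continuous Gaussian processes $G_u$ on compact intervals
$E_u$, with $V_u,W_u,W_u^t$ defined as above. Let $h_u\ge0$ be continuous on
$E_u$ and let $\theta_u>0$. Let $\zeta(t)$, $t\in\R$, be a centered continuous
Gaussian process with stationary increments, $\zeta(0)=0$ and variance
$\sigma_\zeta^2$; we allow $\zeta\equiv0$. In the following conditions
$\kappa>0$ is fixed and the inequalities are required for all large $u$.

\smallskip\noindent{\bf C1}: The endpoints of $E_u/\theta_u$ converge in
$[-\infty,\infty]$ to those of a closed interval $J\subset\R$ with $|J|>0$. For
some continuous $h$ on $\R$, $h_u(\theta_u\tau)-h(\tau)\to0$ uniformly for
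bounded $\tau\in E_u/\theta_u$. Moreover,
$h_u(\theta_u\tau)\ge|\tau|^\kappa/C-C$ on $E_u/\theta_u$.

\smallskip\noindent{\bf C2}: $V_u(s,t)-\sigma_\zeta^2(t-s)\to0$ uniformly over
$s,t\in E_u$ with $|t-s|$ bounded, and $V_u(s,t)\le C|t-s|^\kappa$ for
$|t-s|\le1$.

\smallskip\noindent{\bf C3}: $V_u(s,t)\ge|t-s|^\kappa/C$ for $|t-s|\ge1$.

\begin{lem}\label{Lap}
Let $x\ge0$ and $\mathcal M_u=\E e^{Q_x(W_u-h_u,\,E_u)}$.

\noindent i) If {\bf C1--C3} hold and $\theta_u\to\infty$, then $\B_\zeta(x)$
exists, lies in $(0,\infty)$, and
\[
\mathcal M_u\sim\B_\zeta(x)\,\theta_u\int_Je^{-h(\tau)}\td\tau .
\]
ii) If {\bf C1--C2} hold with $\theta_u=1$ and $|J|>x$, then
$\mathcal M_u\to\B_\zeta^h(x,J)\in(0,\infty)$.
\end{lem}

\noindent{\bf Proof of Lemma \ref{Lap}.}
Put $Y=\sqrt2\zeta-\sigma_\zeta^2$ and $I_k=[k-\frac12,k+\frac12]$,
$k\in\mathbb Z$. Below, $S$ is a large integer. Both parts use the following
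observation. Let $A\ni0$ be a compact interval, $\ell_u\to1$ and
$t_u+\ell_uA\subset E_u$. Then
\begin{equation}\label{weak}
Y_u:=W_u^{t_u}(t_u+\ell_u\,\cdot)\Rightarrow Y\ \text{ in }C(A),\qquad
\limsup_{u\to\infty}\E\sup_Ae^{2Y_u}<\infty .
\end{equation}
Indeed, the mean and covariance of $Y_u$ are linear combinations of values of
$V_u$, so by {\bf C2} they converge uniformly to those of $Y$. Since
$\sqrt{V_u}$ obeys the triangle inequality, the H\"older bound in {\bf C2}
extends to any bounded range of $|t-s|$. Now {\bf G2} gives tightness and the
moment bound.

\step{$\diamond$ Part i).}
For $f$ continuous on an interval $A$ and $t\in\R$, define
\begin{gather*}
m_t(f,A)=\sup\bigl\{e^{f(s)}:s\in A,\ |s-t|\le\tfrac12\bigr\},\qquad
D(f,A)=\int_\R m_t(f,A)\td t,\\
F_t(f,A)=m_t(f,A)\,\frac{e^{Q_x(f,A)}}{D(f,A)},
\end{gather*}
the last whenever $D(f,A)<\infty$. Since $e^{Q_x}\le\sup_Ae^f\le D$, we have
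$F_t\le m_t$. Also $F_t(f+c,A)=e^cF_t(f,A)$ and $\int_\R F_t\td t=e^{Q_x}$.
Hence
\begin{equation}\label{rep}
\frac{\mathcal M_u}{\theta_u}=\int_\R\E F_{\theta_u\tau}(W_u-h_u,E_u)\td\tau .
\end{equation}
By $F_t\le m_t$, Lemma \ref{Tilt} ii) and {\bf C1}, the integrand is at most
$Ce^{-|\tau|^\kappa/C}$ for all large $u$. For $\tau\notin J$ it is eventually
zero. It remains to find its limit for $\tau$ in the interior of $J$.

\step{Limit of the integrand.}
Fix such a $\tau$, and put
\[
t_u=\theta_u\tau,\qquad A_u=E_u-t_u,\qquad
f_u=(W_u^{t_u}-h_u)(t_u+\cdot),\qquad f=Y-h(\tau).
\]
By Lemma \ref{Tilt} i), the integrand equals $\E F_0(f_u,A_u)$. For each $S$,
eventually $A_u\supset[-S,S]$, and $f_u\Rightarrow f$ in $C[-S,S]$ by
\eqref{weak} and {\bf C1}. So the triple $T=(m_0,e^{Q_x},D)$ satisfies
\[
T(f_u,[-S,S])\Rightarrow T(f,[-S,S]).
\]
Replacing $[-S,S]$ by $A_u$ changes each coordinate by at most $2R_{u,S}$, where
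\[
R_{u,S}=\sum_{|k|\ge S}\ \sup_{I_k\cap A_u}e^{f_u};
\]
for the second coordinate this is \eqref{trunc}. By subadditivity of
$y\mapsto y^{1/4}$, Lemma \ref{Tilt} ii), {\bf C3} and $h_u\ge0$,
\[
\E R_{u,S}^{1/4}\le C\sum_{|k|\ge S}e^{-|k|^\kappa/C},
\]
which tends to $0$ as $S\to\infty$, uniformly in $u$. The same bound holds with
$(f,\R)$ in place of $(f_u,A_u)$, since $\sigma_\zeta^2$ inherits the
inequalities in {\bf C2} and {\bf C3}. Thus $T(f,\R)\in(0,\infty)^3$ almost
surely, and the truncation can be removed \cite[Theorem 3.2]{Bil}:
$T(f_u,A_u)\Rightarrow T(f,\R)$. Consequently $F_0(f_u,A_u)\Rightarrow F_0(f,\R)$.
These variables are bounded in $L^2$, by $F_0\le m_0$ and \eqref{weak}. So
\[
\E F_0(f_u,A_u)\to e^{-h(\tau)}H,\qquad H:=\E F_0(Y,\R)\in(0,\infty).
\]
Dominated convergence in \eqref{rep} gives
$\mathcal M_u\sim H\theta_u\int_Je^{-h(\tau)}\td\tau$.

\step{Identification of $H$.}
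The choice $G_u=\sqrt2\zeta$, $E_u=[0,u]$, $\theta_u=u$, $h_u=0$ satisfies
{\bf C1--C3} with $J=[0,1]$ and $h=0$. By \eqref{Bexp}, what we have just proved
then reads $\B_\zeta^0(x,[0,u])\sim Hu$. Hence $\B_\zeta(x)$ exists and equals
$H$.

\step{$\diamond$ Part ii).}
Take $S$ so large that $J_S=J\cap[-S,S]$ has length greater than $x$. Write
$J_S=t_0+A$ with $A=[0,|J_S|]$, and $E_u\cap[-S,S]=t_u+\ell_uA$, so that
$t_u\to t_0$ and $\ell_u\to1$. By Lemma \ref{Tilt} i), \eqref{weak}, {\bf C1}
and the joint continuity of the quantile,
\begin{align*}
\E e^{Q_x(W_u-h_u,\,E_u\cap[-S,S])}
&=\E e^{Q_{x/\ell_u}(Y_u-h_u(t_u+\ell_u\cdot),\,A)}\\
&\to\E e^{Q_x(Y-h(t_0+\cdot),\,A)}=\B_\zeta^h(x,J_S)\in(0,\infty).
\end{align*}
The last equality follows from \eqref{Bexp}, Lemma \ref{Tilt} i) for
$G=\sqrt2\zeta$ and $t=t_0$, and the stationarity of increments. By
\eqref{trunc}, Lemma \ref{Tilt} ii) and {\bf C1},
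\[
0\le\mathcal M_u-\E e^{Q_x(W_u-h_u,\,E_u\cap[-S,S])}
\le\sum_{|k|\ge S}\E\sup_{I_k\cap E_u}e^{W_u-h_u}
\le C\sum_{|k|\ge S}e^{-|k|^\kappa/C}.
\]
In particular $\limsup\mathcal M_u<\infty$. Let $u\to\infty$ and then
$S\to\infty$. \QED

The last lemma translates the assumptions of Section \ref{s.main} into
{\bf C1--C3}. It is proved in the Appendix.

\begin{lem}\label{RV}
Assume \eqref{var}--\eqref{gam}, let $\lambda=\lambda(u)\sim n(u)$, and put
\begin{equation}\label{Gh}
G_u=\lambda Z_u/\sigma_u,\qquad h_u=\lambda n\,(1/\sigma_u-1),\qquad E_u=E(u).
\end{equation}
i) {\bf C2} and {\bf C3} hold with $\zeta=\eta_\varphi$, for every sufficiently
small $\kappa>0$.

\noindent ii) For large $u$, $h_u$ is continuous and non-negative, and
$h_u(\theta\tau)\ge|\tau|^{\beta/2}/4$ for $\tau\in E(u)/\theta$ with
$|\tau|\ge1$. Moreover, $h_u(\theta\tau)-|\tau|^\beta\to0$ uniformly for bounded
$\tau\in E(u)/\theta$.

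\noindent iii) If $p=p(u)\ge0$, $gp\to0$ and $n^2w(gp)\to z\in[0,\infty]$, then
$p/\theta\to z^{1/\beta}$. In particular $\theta\to\gamma^{-1/\beta}$.
\end{lem}

\section{Proofs}\label{s.proof}

\noindent{\bf Proof of Theorem \ref{TH}.}
Let $x'=x$ in cases i) and ii), and $x'=\theta x$ in case iii). In each case
$|E(u)|>x'$ for large $u$; for i) see \eqref{ends} below. Put
\[
d_u=n(1/\sigma_u-1),\qquad \xi_u=Q_{x'}(Z_u/\sigma_u-d_u,\,E(u)).
\]
Then $\xi_u$ is a $1$-Lipschitz functional of the unit-variance process
$Z_u/\sigma_u$. Since $Z_u(t)>n$ if and only if $Z_u(t)/\sigma_u(t)-d_u(t)>n$,
\eqref{dual} gives
\[
\pk{L_u>x'}=\pk{\xi_u>n}.
\]
For $\lambda\sim n$ and $G_u,h_u$ as in \eqref{Gh}, we have
$W_u=G_u-\lambda^2/2$ and $h_u=\lambda d_u$. Therefore
\begin{equation}\label{key}
\E e^{\lambda\xi_u-\lambda^2/2}=\E e^{Q_{x'}(W_u-h_u,\,E(u))}.
\end{equation}
Let $K$ be the factor multiplying $\Psi(n)$ in the asserted formula. By
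Lemma \ref{Taub}, it suffices to show that \eqref{key} is asymptotic to $K$ for
every $\lambda\sim n$, and that $\ln K=o(\sqrt n)$.

\step{$\diamond$ Case i).}
By Lemma \ref{RV} iii),
\begin{equation}\label{ends}
\theta\to\infty,\qquad
a_i(u)/\theta\to b_i:=\operatorname{sgn}(y_i)|y_i|^{1/\beta},\qquad b_1<b_2 .
\end{equation}
So {\bf C1--C3} hold with $\theta_u=\theta$, $J=[b_1,b_2]$,
$h(\tau)=|\tau|^\beta$ and $\zeta=\eta_\varphi$. By Lemma \ref{Lap} i),
\eqref{key} is asymptotic to
\[
\B_{\eta_\varphi}(x)\,\theta\int_{b_1}^{b_2}e^{-|\tau|^\beta}\td\tau=K,
\]
as the substitution $t=\operatorname{sgn}(\tau)|\tau|^\beta$ shows. Finally,
$\theta\le C|E(u)|$ by \eqref{ends}, and
$|E(u)|^\kappa\le CV_u(a_1(u),a_2(u))\le 2C\lambda^2$ by {\bf C3}. Hence
$\ln K=O(\ln n)$.

\step{$\diamond$ Case ii).}
Here $\theta\to\gamma^{-1/\beta}\in(0,\infty)$. By Lemma \ref{RV}, {\bf C1--C2}
hold with $\theta_u=1$, $J=[a_1,a_2]$, $h(t)=\gamma|t|^\beta$ and
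$\zeta=\eta_\varphi$. By Lemma \ref{Lap} ii), \eqref{key} converges to the
constant $K\in(0,\infty)$.

\step{$\diamond$ Case iii).}
Here $\theta\to0$. Replace $G_u$, $h_u$, $E(u)$ by $G_u(\theta\,\cdot)$,
$h_u(\theta\,\cdot)$, $E(u)/\theta$. This turns $x'$ into $x$ in \eqref{key}.
Since $V_u(\theta s,\theta t)\le C\theta^\kappa|t-s|^\kappa$ for
$|t-s|\le1/\theta$, the rescaled family satisfies {\bf C2} with $\zeta\equiv0$.
By Lemma \ref{RV} ii), it satisfies {\bf C1} with $\theta_u=1$, $J=[b_1,b_2]$
and $h(t)=|t|^\beta$. By Lemma \ref{Lap} ii), \eqref{key} converges to the
constant $K\in(0,\infty)$. \QED

\section{Appendix}

\noindent{\bf Proof of Lemma \ref{RV}.}
We use two standard properties of a function $R$ that is regularly varying at
$0$ with index $\rho>0$ \cite[Theorems 1.5.2 and 1.5.6]{BGT}. By the uniform
convergence theorem, $R(bt)/R(b)\to t^\rho$ as $b\to0$, uniformly for bounded
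$t>0$. By Potter's bound, if $0<\kappa<\rho$, then $R(a)/R(b)\le2(a/b)^\kappa$
for $0<a\le b$ with $b$ small. Both also hold at $\infty$ (with $b\to\infty$,
respectively with $a$ large) if $R$ is bounded on bounded sets.

i) By \eqref{cor}, uniformly in $s,t\in E(u)$,
\[
V_u(s,t)=\lambda^2(1-r_u(s,t))=(1+o(1))\,v_u(|t-s|),\qquad
v_u(t):=\frac{\sigma_\eta^2(\Delta t)}{\sigma_\eta^2(\Delta)} .
\]
The function $\sigma_\eta^2$ is continuous, and $\sigma_\eta^2(0)=0$ since
$\alpha_0>0$. So $v_u\to\Var\eta_\varphi$ uniformly on bounded sets, by
continuity if $0<\varphi<\infty$ and by the uniform convergence theorem
otherwise. For $0<\kappa<2\min(\alpha_0,\alpha_\infty)$,
\[
\sigma_\eta^2(a)/\sigma_\eta^2(b)\le C(a/b)^\kappa,\qquad 0<a\le b<\infty .
\]
Indeed, for a small $\epsilon>0$ this holds within $(0,\epsilon]$ and within
$[1/\epsilon,\infty)$ by Potter's bound, and within $[\epsilon,1/\epsilon]$ by
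continuity and positivity. The general case is a product of at most three such
inequalities. Hence $v_u(t)\le Ct^\kappa$ for $t\le1$ and $v_u(t)\ge t^\kappa/C$
for $t\ge1$.

ii) Put $q=g\theta=\overleftarrow w(n^{-2})$, so that $q\to0$ and
$n^2w(q)\to1$. By \eqref{gam}, $g|t|\to0$ uniformly on $E(u)$. Hence
\eqref{var} gives $\sigma_u\to1$ uniformly, and
\[
h_u(\theta\tau)=(1+o(1))\,\frac{w(q|\tau|)}{w(q)}
\quad\text{uniformly for }\tau\in E(u)/\theta .
\]
At $\tau=0$ both sides vanish, since $\sigma_u$ is continuous and $w(0+)=0$. The
claims follow from Potter's bound and the uniform convergence theorem.

iii) We have $w(gp)/w(q)\to z$. Suppose that $p/\theta=gp/q\to\ell\in[0,\infty]$
along a sequence. Then $z=\ell^\beta$, by the uniform convergence theorem if
$\ell<\infty$ and by Potter's bound if $\ell=\infty$. So
$p/\theta\to z^{1/\beta}$. The last claim is the case $p=1$. \QED

\end{document}
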